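# An inverse backscattering problem for white noise potentials beyond the Born approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the classical and fractional Helmholtz equations with a white noise potential of compactly supported strength $\mu$, for $d=2,3$ and orders $(d+1)/4\le\alpha\le1$. The critical order $\alpha=(d+1)/4$ includes the three-dimensional Schrödinger equation. At this order, multiple scattering survives at high frequency and the Born approximation fails. For the direct problem, we construct the renormalized scattering amplitude at large wavenumbers. We prove that it is asymptotically Gaussian and compute its second moments, which exhibit the factor two of coherent backscattering. For the inverse problem, we show that the backscattering data of one realization, in an arbitrarily narrow cone of directions, determine $\mu$ almost surely. With all directions, $\mu$ is given by a closed formula. No smallness of $\mu$ is assumed.

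## 1. Introduction

A wave reflected by a finely structured medium forms a speckle pattern. In ultrasound, radar and optical imaging, one wants to read the local strength of the microstructure from this pattern. Usually only one sample of the medium is available, and the wave may have been scattered many times inside it.

We study the equation
$$(-\Delta)^\alpha u-k^{2\alpha}u+qu=0\quad\text{in }\mathbb R^d,\tag{1.1}$$
where $q$ is a centered real Gaussian field with $\mathbb E[q(x)q(y)]=\mu(x)\delta(x-y)$. The total field is $u=e^{ip\cdot x}+u^s$ with $|p|=k$. The scattered field is outgoing, and the scattering amplitude $A$ is defined by
$$u^s(x)=-C_k\frac{e^{ik|x|}}{|x|^{(d-1)/2}}\big(A(p,-k\hat x)+o(1)\big),\qquad C_k=\begin{cases}\frac{(1+i)k^{3/2-2\alpha}}{4\alpha\sqrt\pi},&d=2,\\[3pt] \frac{k^{2-2\alpha}}{4\pi\alpha},&d=3,\end{cases}\tag{1.2}$$
where $\hat x=x/|x|$. The direct problem is to give a meaning to $u$ and $A$. The inverse problem is to find $\mu$ from the backscattering data $A(p):=A(p,p)$ of one realization.

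For the direct problem, rough deterministic coefficients are treated in [19]. White noise requires renormalization, and the corresponding self-adjoint operators are constructed in various settings in [10, 12, 13]. Transport equations for weakly random Schrödinger evolutions were derived in [9, 24]. Physical theory also predicts that the multiply scattered intensity doubles in the backward direction [2], and that speckle is Gaussian. These two effects have been proved for paraxial models [3, 11].

Inverse scattering from one realization of a potential was initiated by Lassas, Päivärinta and Saksman [14], for covariance operators with principal symbol $\mu(x)|\zeta|^{-m}$. The closest work to ours is that of Caro, Helin and Lassas [6]. They recover $\mu$ from backscattering when $d=m=3$, and from its Born approximation when $m>d-1$. Rougher potentials and other wave models are considered in [15, 16, 17]. All these proofs rest on multiple scattering being negligible at high frequency. For the fractional equation, deterministic potentials are studied in [8] and random sources in [18, 22]. Li and Li [18] pose the case of random potentials as an open problem.

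White noise corresponds to $m=0$. Its scattering cross section per unit volume is $|\mathbb S^{d-1}||C_k|^2\mu$, which does not decay with $k$ when $\alpha=(d+1)/4$. We show that the linear recovery formula of [6] is then false for every $\mu\ne0$, and that $\mu$ is nevertheless determined. For example, if $d=3$ and $\alpha=1$, then almost surely
$$\lim_{K\to\infty}\frac1K\int_K^{2K}A(k\theta+h)A(-k\theta)\,dk=\int e^{2ih\cdot x}\mu(x)\exp\Big(-\frac1{4\pi}\int_{\mathbb R}\mu(x+s\theta)\,ds\Big)dx,$$
and this relation can be inverted explicitly. The main results are Theorem 4.1, which gives the limiting law of the amplitude, and Theorems 4.3 and 4.4, which solve the inverse problem. For $d=2$ and $3/4\le\alpha<1$, they answer the question of [18] for white noise.

Several ideas are borrowed. Black, Drogin and Hernández [4] combine $L^r\to L^{r'}$ resolvent bounds with Gaussian concentration and self-consistent equations on the lattice. The flow that trades absorption for noise comes from random matrix theory [23]. The Gaussian approximation follows [7, 21], and the use of the Poincaré inequality in renormalization is in the spirit of [20].

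Section 2 sets up the equation and the probabilistic tools. Sections 3 and 4 treat the direct and inverse problems, and Section 5 concludes. Deterministic estimates for the Green's function are in the appendix.

## 2. Preliminaries

### 2.1. The renormalized equation

The following assumption is in force throughout.

**Assumption 2.1.** We have $d\in\{2,3\}$ and $(d+1)/4\le\alpha\le1$. The potential is $q=a\xi$, where $\xi$ is real white noise, $B$ is a ball centered at $0$, and $a\in C_0^\infty(B)$ is real. Its strength is $\mu=a^2$.

Set $\beta=(d-1)/2$, $C_\infty=\lim_{k\to\infty}C_k$, and
$$\gamma=\begin{cases}\frac1{8\pi},&(d,\alpha)=(3,1),\\ \frac29\big(1+\frac i{\sqrt3}\big),&(d,\alpha)=(2,\frac34),\\ 0,&\alpha>\frac{d+1}4.\end{cases}$$
In every case $2\operatorname{Re}\gamma=|\mathbb S^{d-1}||C_\infty|^2$.

The pairing $\langle\cdot,\cdot\rangle$ and the covariance $\operatorname{Cov}(X,Y)=\mathbb E[XY]-\mathbb EX\,\mathbb EY$ are bilinear. We write $\|\cdot\|_r$ for the norm of $L^r(B)$ and $\|\cdot\|$ for the operator norm on $L^2(B)$. Kernels are identified with operators. Exponents $c>0$ depend only on $d,\alpha$ and may change from line to line. Implicit constants may depend on $a$.

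Fix a real radial $\chi\in C_0^\infty(\mathbb R^d)$ with $\chi=1$ for $|x|\le1$ and $\chi=0$ for $|x|\ge2$. For $\epsilon\in\{2^{-n}\}$, let $J_\epsilon=\chi(-i\epsilon\nabla)$ and
$$V_\epsilon=a\xi+c_{1,\epsilon}\mu+c_{2,\epsilon}\mu^2,\qquad c_{1,\epsilon}=\int_{|\zeta|>1}\frac{\chi(\epsilon\zeta)^2}{|\zeta|^{2\alpha}}\frac{d\zeta}{(2\pi)^d},\qquad c_{2,\epsilon}=\frac{d-2}{16\pi^2}\log\frac1\epsilon .$$
We replace $q$ in (1.1) by the symmetric operator $J_\epsilon V_\epsilon J_\epsilon$, which does not depend on $k$.

Let $G^k$ be the outgoing free Green's function, and let $g=g_\epsilon=J_\epsilon^2G^k$ for $1\le k\le1/(2\epsilon)$. The outgoing solution of the regularized problem is $e^{ip\cdot x}-G^kJ_\epsilon V_\epsilon u_p$, where $u_p$ solves the Lippmann–Schwinger equation
$$(I+gV_\epsilon)u_p=e^{ip\cdot x}.\tag{2.1}$$
Put $\nu=g(0)-c_{1,\epsilon}$. The appendix shows that, for all $j$ and $n$,
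$$|\nabla^jg|\lesssim\frac{(k+(|x|+\epsilon)^{-1})^j}{(|x|+\epsilon)^{\beta}},\qquad|\nabla^j(G^k-g)|\lesssim\frac{|x|^{-\beta-j}}{(1+|x|/\epsilon)^{n}},\qquad|\nu|\lesssim k^\beta.\tag{2.2}$$

More generally, let $g$ be any smooth even kernel and let $V\in H^{-2}$ be supported in $\operatorname{supp}a$. Since $H^2(B)$ is an algebra, $gV$ is compact on it. If $I+gV$ is invertible, we call $u=(I+gV)^{-1}f$ the field generated by $f$, and we set
$$R=(I+gV)^{-1}g,\qquad T=V(I+gV)^{-1}.$$
Both are symmetric, $R$ has a smooth kernel, and $gTg=g-R$. A variation $\dot V$ of $V$ gives
$$\dot u=-R\dot Vu,\qquad\langle\dot Tf,f'\rangle=\langle\dot V,uu'\rangle,\tag{2.3}$$
where $u'$ is generated by $f'$. Let $\|T\|_{(m)}$ be the norm of $T$ as a bilinear form on $H^m(B)$. For (2.1) we write $T_\epsilon$, and the amplitude is $A_\epsilon(p,p')=\langle T_\epsilon e^{ip\cdot x},e^{ip'\cdot x}\rangle$.

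**Lemma 2.2.** *Suppose that $\|g\|_{C^6}\le\epsilon^{-8}$ and that $I+gV$ is invertible. Put $\Lambda=\epsilon^{-1}+\|V\|_{H^{-2}}+\|R\|$. For an absolute integer $m_0$,*
$$\|(I+gV)^{-1}\|_{H^3\to H^3}+\|R\|_{C^1(B\times B)}+\|T\|_{(2)}\lesssim\Lambda^{m_0}.$$

*Proof.* Every field satisfies $\|u\|_{H^3}\lesssim\|f\|_{H^3}+\Lambda^9\|u\|_{H^2}$. By interpolation, $\|u\|_{H^3}\lesssim\|f\|_{H^3}+\Lambda^{27}\|u\|_2$. This bounds $R:L^2\to H^3$, and by symmetry $R:(H^3)^*\to L^2$. A second application bounds $R:(H^3)^*\to H^3$. Now use $H^3\subset C^1$ and $(I+gV)^{-1}=I-RV$. ∎

### 2.2. Gaussian calculus

Let $D$ be the Malliavin derivative, and let $\partial_h=\langle D\,\cdot\,,h\rangle$ for real $h\in L^2$. Let $Y^\rho$ denote $Y$ evaluated at $\rho\xi+\sqrt{1-\rho^2}\,\xi'$, where $\xi'$ is an independent copy of $\xi$. We use the standard formulas [5, 21]
$$\mathbb E\langle a\xi,F\rangle=\int a(z)\,\mathbb ED_zF(z)\,dz,\qquad\frac d{d\rho}\mathbb E[XY^\rho]=\mathbb E\langle DX,(DY)^\rho\rangle,\tag{2.4}$$
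$$\|X-\mathbb EX\|_{L^n(\Omega)}\le C_n\big\|\|DX\|_{L^2}\big\|_{L^n(\Omega)}.\tag{2.5}$$
Integrating the second identity in (2.4) over $[0,1]$ gives $\operatorname{Cov}(X,Y)$. If a real variable $X$ is $L$-Lipschitz under shifts of $\xi$ by $L^2$ functions, then
$$\mathbb P(|X-\mathbb EX|>s)\le2e^{-s^2/2L^2}.\tag{2.6}$$

For deterministic $Y$, we write $X\prec Y$ if $\|X\|_{L^n(\Omega)}\le C_{n,\delta}\epsilon^{-\delta}Y$ for all $n$ and all $\delta>0$, uniformly in the parameters. A quantity is *negligible* if it is $O(\epsilon^n)$ for every $n$. An event is *overwhelming* if its complement has negligible probability.

A *control* is a nonnegative function $Z$ of $V$ with the following properties.

- It equals $\infty$ when $I+gV$ is not invertible.
- On $\{Z\le5\}$, we have $\|R\|\lesssim1$, and $Z$ is locally Lipschitz in $V\in H^{-2}$ with a constant polynomial in $\Lambda$.
- For some fixed $\vartheta>0$, the variable $\min(Z,5)$ is $\epsilon^\vartheta$-Lipschitz under $L^2$ shifts of $\xi$.

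By Lemma 2.2, noninvertible operators cannot be approached from within $\{Z\le5\}$. The last property therefore follows from a derivative bound on this set. We call $Z$ *regular* if $\mathbb P(Z>3)\le\exp(-\epsilon^{-\vartheta})$.

**Lemma 2.3.** *Let $Z_t$, $0\le t\le1$, be controls such that $\min(Z_t,5)$ is continuous in $t$ and $Z_0\le1$. Suppose that, for each $t$, regularity on $[0,t]$ implies $\mathbb P(Z_t\le1)\ge1/2$. If $\epsilon$ is small, then every $Z_t$ is regular.*

*Proof.* The function $e(t)=\mathbb E\min(Z_t,5)$ is continuous. If $e\le2$ on $[0,t]$, then (2.6) gives regularity there. The hypothesis and (2.6) then give $e(t)\le1+2\epsilon^\vartheta$. Hence $e$ never reaches $2$. ∎

Two conventions apply whenever a control is regular.

*Cutoffs.* Each random variable is multiplied by a Lipschitz function of $Z$ that equals $1$ for $Z\le3$ and $0$ for $Z\ge4$. Differentiating this factor or changing its power produces terms supported in $\{3<Z<4\}$. By Lemma 2.2 these terms are polynomially bounded in $\Lambda$, and $\|a\xi\|_{H^{-2}}$ has Gaussian tails. They are thus negligible, and we omit both them and the factor.

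*Nets.* By Lemma 2.2 and a Neumann series, all our quantities are Hölder continuous in their finitely many real parameters, with constants polynomial in $\Lambda$. Taking a net of cardinality $\epsilon^{-C}$, we may move suprema over these parameters inside $\prec$. Likewise, overwhelming bounds hold for all parameter values simultaneously, up to a factor $2$.

## 3. The direct problem

We first study (2.1) when $\epsilon$ is a fixed negative power of the wavenumber. We then let $\epsilon\to0$.

### 3.1. Estimates at high wavenumbers

Let $K$ be large, $K/2\le k\le4K$, and $\epsilon\simeq K^{-M}$ for a fixed $M\ge10$. Consider the potentials
$$V_t=\sqrt t\,a\xi+t(c_{1,\epsilon}\mu+c_{2,\epsilon}\mu^2)-(1-t)\nu\mu,\qquad0\le t\le1.$$
They join a deterministic absorbing potential to $V_\epsilon$.

An index $i$ is either a point $y\in B$ or a momentum $p$ with $|p|=k$. The incident waves $f_i$, weights $w_i$ and coherent waves $U_i$ are
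$$f_y=g(\cdot-y),\qquad w_y=|\cdot-y|^{-\beta},\qquad U_y(x)=C_\infty\frac{e^{ik|x-y|}}{|x-y|^\beta}\exp\Big(-\gamma\int_{[y,x]}\mu\Big),$$
$$f_p=e^{ip\cdot x},\qquad w_p=1,\qquad U_p(x)=e^{ip\cdot x}\exp\Big(-\gamma\int_0^\infty\mu(x-s\hat p)\,ds\Big).$$
Let $u_i$ be the field generated by $f_i$ for the potential $V_t$. Then $u_y=R(\cdot,y)$, and
$$D_zu_i(x)=-\sqrt t\,a(z)R(x,z)u_i(z).\tag{3.1}$$
The following deterministic lemma is proved in the appendix.

**Lemma 3.1.** *At $t=0$ the operator $I+gV_0$ is invertible, and*
$$\|R\|\lesssim K^{-\beta},\qquad\|u_i-f_i\|_\infty\lesssim\log K,\qquad\|u_i-U_i\|_2\lesssim K^{-c}.$$

Put $\ell=\log\log K$, so that $\exp(C\ell^4)\prec1$, and define
$$Z_t=\max\Big\{K^{1/40}\|R\|_{L^{4/3}\to L^4},\ \ell^{-1}\sup_i\|u_i/w_i\|_{100}\Big\}.$$
Suppose that the second entry is at most $5$. Hölder's inequality gives $\|u_i\|_{5/2}\lesssim\ell$. Hence $R$ has norm $O(\ell)$ from $L^1$ to $L^2$ and, by Young's inequality, from $L^{5/4}$ to $L^5$. Interpolation gives
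$$\|R\|_{L^{4/3}\to L^4}\lesssim\ell\,\|R\|^{1/6}.\tag{3.2}$$
We also use the elementary bound
$$\|w_xw_i\|_{25/12}\lesssim w_i(x)^{3/4},\qquad x\in B.\tag{3.3}$$

**Lemma 3.2.** *If $Z_t\le5$ and $\|h\|_{L^2}\le1$, then*
$$|\partial_hu_i|\lesssim\ell^2w_i^{3/4},\qquad\|\partial_hu_i/w_i\|_{100}\lesssim K^{-c}.$$
*Consequently, $Z_t$ is a control.*

*Proof.* The first bound follows from (3.1), (3.3) and Hölder's inequality. Let $\Sigma=\{w_i>K^{1/80}\}$. We use the $L^1\to L^2$ bound for $R$ on $\Sigma$ and the $L^{4/3}\to L^4$ bound on its complement:
$$\|R(ahu_i)\|_2\lesssim\ell\|u_i1_\Sigma\|_2+K^{-1/40}\|u_i1_{B\setminus\Sigma}\|_4\lesssim\ell^2|\Sigma|^{1/10}+\ell K^{-1/80}.$$
Since $1/w_i$ is bounded, interpolation with the first bound gives the second. Finally, $\|\partial_hR\|_{L^{4/3}\to L^4}\lesssim\|R\|^2_{L^{4/3}\to L^4}\lesssim K^{-1/20}$. ∎

In Lemmas 3.3–3.6 we assume that $Z_{t'}$ is regular for all $t'\le t$, at each wavenumber involved. Set
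$$S(z)=R(z,z)-g(0)-c_{2,\epsilon}\mu(z),\qquad Q=\sup_y\|u_y\|_3 .$$

**Lemma 3.3.** *We have*
$$\sup_i\|u_i/w_i\|_\infty+Q+\|\mathbb ES\|_\infty\prec1,\qquad\|\mathbb Eu_i-U_i\|_2\lesssim K^{-c}.$$
*Moreover, $\mathbb E\int_B\varphi Su_iu_j\prec\|\varphi\|_\infty$ for deterministic $\varphi$.*

*Proof.* Apply (2.4) and (3.1) to $\operatorname{Cov}(S(z),u_i(z)u_j(z))$. This gives
$$\mathbb E\int_B\varphi Su_iu_j=\int_0^1\mathbb E\langle u_i,\mathcal B_\rho u_j\rangle\,d\rho.\tag{3.4}$$
Here $\mathcal B_\rho$ is multiplication by $\varphi\,\mathbb ES$ plus the operator with kernel
$$t\big(\varphi(z)\mu(z')+\mu(z)\varphi(z')\big)R^\rho(z,z')^2R(z,z').$$
Schur's test gives $\|\mathcal B_\rho\|\lesssim\|\varphi\|_\infty(\|\mathbb ES\|_\infty+Q^3+(Q^\rho)^3)$.

We have $\dot V_t=a\xi/(2\sqrt t)+g(0)\mu+c_{2,\epsilon}\mu^2$. By (2.3), Gaussian integration by parts, and (3.4) with $\varphi=\mu$,
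$$\frac d{dt}\mathbb Eu_i(x)=\mathbb E\int\mu Su_xu_i=\int_0^1\mathbb E(R\mathcal B_\rho u_i)(x)\,d\rho.\tag{3.5}$$

Let $\Theta=\sup_i\|\mathbb Eu_i-f_i\|_\infty$. Then $\|\mathbb ES\|_\infty\lesssim\Theta+\log K$. By Lemma 3.2 and (2.5),
$$u_i(x)-\mathbb Eu_i(x)\prec w_i(x)^{3/4}.\tag{3.6}$$
If $d=2$, Hölder's inequality gives $Q\lesssim\ell$. If $d=3$, use (2.2) and (3.6) on $|x-y|<r$, and the control elsewhere. This gives $Q\prec1+\Theta r+r^{-3/100}$. We choose $r=(1+\Theta)^{-1}$.

In both dimensions it follows that $\mathbb EQ^3\le\Theta+C_\delta K^\delta$ for every $\delta>0$. Since $\|u_x\|_2\|u_i\|_2\lesssim\ell^2$, equation (3.5) and Lemma 3.1 give
$$\Theta(t)\le C_\delta K^\delta+C\ell^2\int_0^t\Theta(t')\,dt'.$$
Hence $\Theta\prec1$. With (3.4) and (3.6), this proves all the $\prec$ bounds. Since $\|R\|\lesssim K^{-1/40}$, the right side of (3.5) has $L^2$ norm $\prec K^{-1/40}$. Lemma 3.1 now gives the remaining estimate. ∎

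**Lemma 3.4.** *We have $\mathbb E\operatorname{tr}(RR^*)^2\prec K^{-2\beta}$, where the trace is taken on $L^2(B)$.*

*Proof.* Put $F=\operatorname{tr}(RR^*)^2$, and let $R_j$ denote any product of $j$ factors $R$ or $R^*=\overline R$. The Cauchy–Schwarz inequality and Hölder's inequality for Schatten norms give
$$|R_2(z,z')|\lesssim\ell^2,\quad\int_B\sup_{z'}|R_3(z,z')|^2dz\lesssim\ell^2F,\quad\|R_4\|_{\rm tr}\le F,\quad\|R_5\|_{\rm tr}\le\|R\|F.\tag{3.7}$$
Let $X(z)=(RR^*RR^*R)(z,z)$. Then $\dot F=-4\operatorname{Re}\langle\dot V_t,X\rangle$, and
$$D_{z'}X(z)=-\sqrt t\,a(z')\sum_{j=1}^5R_j(z,z')R_{6-j}(z',z).$$
At $z'=z$, the summands with $j=1,5$ both equal $R(z,z)X(z)$. Therefore
$$\frac d{dt}\mathbb EF=4\operatorname{Re}\mathbb E\int\mu SX+2\operatorname{Re}\sum_{j=2}^4\mathbb E\int\mu(z)R_j(z,z)R_{6-j}(z,z)\,dz.$$
By (3.7), the sum is $O(\ell^2\mathbb EF)$.

In the first term, $\mathbb ES$ contributes $O(\|\mathbb ES\|_\infty\mathbb E[\|R\|F])$. By (2.4), the covariance of $S$ and $X$ contributes averages of
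$$\iint\mu(z)\mu(z')R^\rho(z,z')^2R_j(z,z')R_{6-j}(z',z)\,dz\,dz'.$$
For $j=1,5$, Schur's test bounds this by $C(Q^\rho)^2Q\|R\|F$. For $j=2,4$, Schur's test gives $C\ell^4F$. For $j=3$, the second bound in (3.7) gives $C\ell^4F$.

Since $(\|\mathbb ES\|_\infty+(Q^\rho)^2Q)\|R\|\prec K^{-1/40}$, we obtain $\frac d{dt}\mathbb EF\lesssim\ell^4\mathbb EF$ up to a negligible term. At $t=0$ we have $F\le\|R\|^2\|R\|_{\rm HS}^2\lesssim K^{-2\beta}$. Gronwall's inequality completes the proof. ∎

In the next lemma, each factor may be conjugated and may have its own wavenumber. It may also be evaluated at its own normalized linear combination of independent white noises.

**Lemma 3.5.** *(i) For deterministic $\varphi$, the variable $X=\int_B\varphi\prod_{j=1}^nu_{i_j}$ satisfies*
$$X-\mathbb EX\prec K^{-c}\Big\|\varphi\prod_jw_{i_j}\Big\|_{100/99}.$$
*(ii) Let $X_1,\dots,X_n$ be centered versions of variables $u_i(x)/w_i(x)$ or $\langle Tf_p,f_{p'}\rangle$. Then*
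$$\mathbb E[X_1\cdots X_n]=\sum_{\text{pairings}}\ \prod_{\{j,l\}}\mathbb E[X_jX_l]+O(K^{-c}).$$

*Proof.* For (i), estimate the differentiated factor in $\partial_hX$ by Lemma 3.2 and the other factors by Lemma 3.3. Then apply (2.5).

For (ii), (2.5) gives $X_j\prec1$. Applying (2.4) to the whole family of noises gives
$$\mathbb E[X_1\cdots X_n]=\sum_{l\ge2}\int_0^1\mathbb E\Big[\Gamma_{l,\rho}\prod_{j\ne1,l}X_j\Big]d\rho,\qquad\Gamma_{l,\rho}=\langle(DX_1)^\rho,DX_l\rangle.$$
By (2.3), $\Gamma_{l,\rho}$ is an integral of four fields. Part (i) and (3.3) give $\Gamma_{l,\rho}-\mathbb E\Gamma_{l,\rho}\prec K^{-c}$. Since $\int_0^1\mathbb E\Gamma_{l,\rho}\,d\rho=\mathbb E[X_1X_l]$, the claim follows by induction on $n$. ∎

Let primes denote objects at a second wavenumber $k'\in[K/2,4K]$, either all conjugated or all unconjugated. Define the symmetric kernel $\mathcal K(x,z)=U_z(x)U_z'(x)$. In polar coordinates,
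$$\int|\mathcal K(x,z)|\mu(z)\,dz=\frac1{|\mathbb S^{d-1}|}\int_{\mathbb S^{d-1}}\Big(1-e^{-2\operatorname{Re}\gamma\int_0^\infty\mu(x+r\omega)dr}\Big)d\omega.\tag{3.8}$$
This is bounded by a constant less than $1$, however large $\mu$ is. Thus $\mathcal K\mu$ is a strict contraction on $L^\infty$, and $\mu\mathcal K$ is one on $L^1$. It follows that $(I-\rho\mathcal K\mu)^{-1}$ is uniformly bounded on both spaces for $0\le\rho\le1$.

**Lemma 3.6.** *For all indices $i,j$ and $0\le\rho\le1$,*
$$\big\|\mathbb E[u_i(u_j')^\rho]-(I-t\rho\mathcal K\mu)^{-1}(U_iU_j')\big\|_1\lesssim K^{-c}.$$

*Proof.* Put $C_\rho=\mathbb E[u_i(u_j')^\rho]$ and $P_\rho(x,z)=\mathbb E[R(x,z)R'(x,z)^\rho]$. By (2.4),
$$\partial_\rho C_\rho(x)=t\int\mu(z)\,\mathbb E\big[R(x,z)R'(x,z)^\rho u_i(z)u_j'(z)^\rho\big]dz.$$
Integrate in $x$ against a deterministic function bounded by $1$. Lemma 3.5(i) allows us to replace the $x$-integral of the first two factors by its expectation. Hence $\partial_\rho C_\rho=tP_\rho\mu C_\rho+O(K^{-c})$ in $L^1$.

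The defect $\mathcal E_\rho^{ij}=(I-t\rho\mathcal K\mu)C_\rho-U_iU_j'$ therefore satisfies
$$\partial_\rho\mathcal E_\rho^{ij}=t\int\mathcal E_\rho^{zz}\,\mu(z)C_\rho(z)\,dz+O(K^{-c})\quad\text{in }L^1.$$
We have $\|C_\rho\|_1\lesssim\ell^2$, and Lemma 3.3 gives $\|\mathcal E_0^{ij}\|_1\lesssim K^{-c}$. Apply Gronwall's inequality to $\sup_{i,j}\|\mathcal E^{ij}_\rho\|_1$. ∎

**Theorem 3.7.** *For large $K$, every $Z_t$ is regular. In particular, Lemmas 3.3–3.6 hold at $t=1$. Let $m=2m_0+5$. On an overwhelming event, $T_\epsilon$ exists and $\|T_\epsilon\|_{(m)}\le K^5$ for all $k\in[K/2,4K]$.*

*Proof.* At $t=0$, Lemma 3.1 and interpolation between $L^2$ and $L^\infty$ give $\|u_i/w_i\|_{100}\lesssim1$. With (3.2), this gives $Z_0\le1$.

Assume regularity on $[0,t]$, and take the conjugated kernel $\mathcal K$ with $k'=k$. The function $(I-t\mathcal K\mu)^{-1}|U_i|^2$ is $O(w_i^2)$. Indeed, this holds for each of the first $d$ terms of its Neumann series, the next term is bounded, and (3.8) sums the rest.

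By Lemmas 3.3 and 3.6, $\mathbb E|u_i/w_i|^2$ is therefore a bounded function plus an error that is $O(K^{-c})$ in $L^1$ and $\prec1$ in $L^\infty$. So it is bounded in $L^{50}$. Lemma 3.5(ii) then gives $\mathbb E\|u_i/w_i\|_{100}^{100}\lesssim1$. By Lemma 3.2, (2.5) and a net, $\sup_i\|u_i/w_i\|_{100}\lesssim1$ on an overwhelming event.

Lemma 3.4 gives $\|R\|\le K^{-1/5}$ with probability $1-o(1)$. On this event, (3.2) gives $\|R\|_{L^{4/3}\to L^4}\lesssim\ell K^{-1/30}$. Thus $\mathbb P(Z_t\le1)\ge1/2$, and Lemma 2.3 applies.

At $t=1$ we now have, on an overwhelming event and for all $k$ in the band, $\|R\|\le1$ and $\|T_\epsilon\|_{(2)}\lesssim\epsilon^{-2m_0}$. Choose $\chi_0,\chi_1\in C_0^\infty(B)$ equal to $1$ near $\operatorname{supp}a$ and $\operatorname{supp}\chi_0$, respectively. For $\|f\|_{H^m}\le1$,
$$\chi_0f=gh_0+gh_1+(I-J_\epsilon^2)\chi_0f,$$
where
$$h_0=\chi_1\big((-\Delta)^\alpha-k^{2\alpha}\big)\chi_0f,\qquad h_1=(1-\chi_1)(-\Delta)^\alpha\chi_0f.$$
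The function $h_1$ and its derivatives are $O((1+|x|)^{-d-2\alpha})$. By (A.2) and (A.3), $\|gh_1\|_{H^m(B)}\lesssim K^{-\beta}$.

We may therefore iterate the decomposition on $gh_1$. Near $\operatorname{supp}a$ this gives $f=gh+f_*$, where $h$ is supported in $B$, $\|h\|_2\lesssim K^2$ and $\|f_*\|_{H^2}\lesssim\epsilon^{m-2}$. Since $gT_\epsilon g=g-R$, we conclude that $\|T_\epsilon\|_{(m)}\lesssim K^4+\epsilon^{m-2-2m_0}$. ∎

### 3.2. Removal of the regularization

Let $b=\beta+1/10$ and $\eta=\epsilon^\kappa$, where $\kappa>0$ is fixed. We first treat small kernels that are slightly more singular than $g$.

**Lemma 3.8.** *Let $s$ be a smooth even complex kernel with $\|s\|_{C^6}\le\epsilon^{-8}$ and $|\nabla^js|\le\eta|x|^{-b-j}$ for $j=0,1$. Let $V=a\xi+c_1\mu+c_2\mu^2$, where the constants $c_1,c_2\in\mathbb C$ satisfy*
$$|c_1-s(0)|+\Big|c_2-\int_{|x|<1}s^3\Big|\le\eta^{-1/2}.$$
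*On an overwhelming event, $I+sV$ is invertible, and the associated operators satisfy $\|R\|\le1$ and $\|T\|_{(5)}\le\eta^{-1}$.*

*Proof.* Define
$$Z=\eta^{-1}\sup_{x,y\in B}|x-y|^{b-2/5}|R(x,y)-s(x-y)|.$$
Note that $2b-d/2=b-2/5$. On $\{Z\le5\}$ we have $|R(x,y)|\lesssim\eta|x-y|^{-b}$, and hence
$$\|DR(x,y)\|_{L^2}\lesssim\eta^2|x-y|^{-b+2/5}.\tag{3.9}$$
So $Z$ is a control. We apply Lemma 2.3 to the family obtained by replacing $a$ with $\sqrt t\,a$. The estimates are uniform in $t$, so we omit $t$ and assume that $Z$ is regular.

Fix $y$ within distance $1$ of $B$, and put $r=|\cdot-y|$. Let $u$ be generated by a function $f$ with $|\nabla^jf|\lesssim r^{-b-j}$ on $B$ for $j=0,1$. Set
$$X=\sup_Br^b|u|,\qquad\tau=\mathbb E[Vu],\qquad v=\mathbb Eu=f-s*\tau,\qquad\Theta=\sup_Br^{b+3/10}|\tau|.$$
Since $2b+3/10<d$ and $b+1<d$,
$$|v-f|\lesssim\eta\Theta,\qquad|\nabla^jv|\lesssim(1+\eta\Theta)r^{-b-j}\quad(j=0,1).\tag{3.10}$$
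Gaussian integration by parts gives
$$\tau(z)=\mu(z)\Big[\big(c_1-\mathbb ER(z,z)+c_2\mu(z)\big)v(z)-\operatorname{Cov}\big(R(z,z),u(z)\big)\Big].$$
By (2.4), the covariance equals
$$\int_0^1\!\!\int\mu(z')\,\mathbb E\big[R^\rho(z,z')^2R(z,z')u(z')\big]dz'd\rho.$$

Replace the three factors $R$ by $s$. Since $3b-2/5<d$, the error is $O(\eta^3r^{-b}\mathbb EX)$. What remains is $(s^3*(\mu v))(z)$, which differs from $\mu(z)v(z)\int_{|x|<1}s^3$ by $O(\eta^3(1+\eta\Theta)r^{-b-3/10})$. To see this, use (3.10) with $j=1$ for $|z-z'|<\min(1,r/2)$ and with $j=0$ elsewhere. After absorbing the term $\eta^4\Theta$, we obtain
$$\Theta\lesssim1+\Big(\eta^{-1/2}+\sup_z|\mathbb ER(z,z)-s(0)|\Big)\mathbb EX.\tag{3.11}$$

First take $u=R(\cdot,y)/\eta$ with $y\in B$, so that $X\lesssim1$. By (3.10), $|\mathbb ER-s|\lesssim\eta^2\sup_y\Theta$, and this supremum is finite by Lemma 2.2. Then (3.11) gives $\sup_y\Theta\lesssim\eta^{-1/2}$ and $|\mathbb ER-s|\lesssim\eta^{3/2}$. With (3.9) and (2.5), this yields $Z\prec\eta^{1/2}$. Lemma 2.3 now proves regularity.

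Next take $\|f\|_{H^3}\le1$ and $\operatorname{dist}(y,B)=1$, so that $X\simeq\|u\|_\infty$. By (3.10) and (3.11), $|v|\lesssim1+\eta^{1/2}\mathbb EX$. Also $\|Du(x)\|_{L^2}\lesssim\eta X$. For large $n$, (2.5) and a net give
$$\|X\|_{L^n(\Omega)}\lesssim1+\eta^{1/2}\|X\|_{L^n(\Omega)}.$$
Hence $X\prec1$ and $\Theta\prec\eta^{-1/2}$.

The variable $\langle Tf,f'\rangle$ has mean $\langle\tau,f'\rangle$ and Malliavin derivative $auu'$. Therefore
$$\langle Tf,f'\rangle\prec\eta^{-1/2}\|f\|_{H^3}\|f'\|_{H^3}.$$
The embedding $H^5(B)\subset H^3(B)$ is Hilbert–Schmidt. Summing squares over an orthonormal basis gives $\|T\|_{(5)}\prec\eta^{-1/2}$. ∎

**Lemma 3.9.** *If $\kappa$ is a sufficiently small absolute constant, the following holds on an overwhelming event for all $1\le k\le\eta^{-1/6}$. If $T_\epsilon$ exists and $\|T_\epsilon\|_{(m)}\le\eta^{-1}$, then $T_{\epsilon/2}$ exists and $\|T_{\epsilon/2}-T_\epsilon\|_{(m)}\le\epsilon^{1/40}$.*

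*Proof.* Let $\kappa<1/40$. For complex $\sigma$ with $|\sigma|\le\epsilon^{-1/20}$, set
$$s_0=\chi(x/\eta^{20})g_\epsilon,\quad P=g_\epsilon-s_0,\quad e=g_{\epsilon/2}-g_\epsilon,\quad s_\sigma=s_0+\sigma e,\quad N(\sigma)=\int_{|x|<1}s_\sigma^3 .$$
By (2.2), $s_\sigma$ satisfies the kernel hypotheses of Lemma 3.8. Define
$$c_1(\sigma)=(1-\sigma)c_{1,\epsilon}+\sigma c_{1,\epsilon/2},$$
$$c_2(\sigma)=N(\sigma)+(1-\sigma)\big(c_{2,\epsilon}-N(0)\big)+\sigma\big(c_{2,\epsilon/2}-N(1)\big).$$

We check the hypothesis on these constants. Let $e^0$ be the kernel $e$ at $k=0$. Both kernels have Fourier support in $|\zeta|\simeq1/\epsilon$, and $|e-e^0|\lesssim k^2\epsilon(1+|x|/\epsilon)^{-10}$. Since $e^0(0)=c_{1,\epsilon/2}-c_{1,\epsilon}$, we get $|c_1(\sigma)-s_\sigma(0)|\lesssim k$.

Next, $N(1)-N(0)=\int_{|x|<1}e(3s_0^2+3s_0e+e^2)$. For $d=2$ this is $O(\epsilon^{1/2})$. For $d=3$, put $g_\epsilon^0=J_\epsilon^2(4\pi|x|)^{-1}$. Then $|s_0-g_\epsilon^0|\lesssim\eta^{-20}$ and $g^0_{\epsilon/2}(x)=2g_\epsilon^0(2x)$. Up to an error $O(\epsilon^{1/2})$, the difference is therefore
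$$\int_{|x|<1}\big((g_{\epsilon/2}^0)^3-(g_\epsilon^0)^3\big)=\int_{1<|x|<2}(g_\epsilon^0)^3=\frac{\log2}{16\pi^2}+O(\epsilon).$$
In both dimensions, $N(1)-N(0)=c_{2,\epsilon/2}-c_{2,\epsilon}+O(\epsilon^{1/2})$. Hence $|c_2(\sigma)-N(\sigma)|\lesssim\log(1/\epsilon)$.

By Lemma 3.8 and a net in $(k,\sigma)$, the corresponding operators $T^\sigma$ exist and satisfy $\|T^\sigma\|_{(m)}\lesssim\eta^{-1}$. They are holomorphic in $\sigma$, so Cauchy's estimate gives $\|T^1-T^0\|_{(m)}\lesssim\epsilon^{1/20}\eta^{-1}$.

Finally,
$$I+g_\epsilon V_\epsilon=(I+PT^0)(I+s_0V_\epsilon),\qquad I+g_{\epsilon/2}V_{\epsilon/2}=(I+PT^1)(I+s_1V_{\epsilon/2}).$$
By (2.2), $P:(H^m)^*\to H^m$ has norm $O(\eta^{-C})$, where $C$ depends only on $m$. A bound of the same form holds for $(I+PT^0)^{-1}=I-PT_\epsilon$ on $H^m$. For small $\kappa$, a Neumann series shows that $T_{\epsilon/2}=T^1(I+PT^1)^{-1}$ exists and differs from $T_\epsilon$ by $O(\epsilon^{1/20}\eta^{-C'})$. This is at most $\epsilon^{1/40}$. ∎

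**Theorem 3.10.** *Almost surely there is $k_0<\infty$ with the following property. For $k\ge k_0$, equation (2.1) is uniquely solvable for all small dyadic $\epsilon$, and $T_\epsilon$ converges to a limit $T$ in $\|\cdot\|_{(m)}$, locally uniformly in $k$. The regularized solutions converge as distributions to*
$$u=e^{ip\cdot x}-G^kTe^{ip\cdot x},$$
*whose scattering amplitude is $A(p,p')=\langle Te^{ip\cdot x},e^{ip'\cdot x}\rangle$.*

*Moreover, let $M$ be a sufficiently large constant and $\epsilon\simeq K^{-M}$. There is an overwhelming event $\Omega_K$ on which $\|T\|_{(m)}\le2K^5$ and $|A-A_\epsilon|\le K^{-1}$ for all $k\in[K/2,4K]$.*

*Proof.* Choose $M$ so that $\eta^{-1}\ge(4K)^6$ and $\epsilon^{1/40}\le K^{-2m-2}$. Start from Theorem 3.7 and apply Lemma 3.9 to $\epsilon,\epsilon/2,\dots$ in turn. Both the increments and the failure probabilities are summable. Since $\|e^{ip\cdot x}\|_{H^m(B)}\lesssim K^m$, this proves convergence and the stated bounds on $\Omega_K$. The Borel–Cantelli lemma along $K=2^n$ gives $k_0$. The distribution $Te^{ip\cdot x}$ has compact support, so (1.2) follows from the asymptotics of $G^k$. ∎

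## 4. The inverse problem

We compute the limiting law of $A$, pass to one realization by averaging in frequency, and invert the resulting nonlinear formulas.

### 4.1. Statistics of the far-field pattern

For $\tau\in\mathbb R$ and bounded functions $F,F'$, define
$$\mathcal K_\tau(x,y)=|C_\infty|^2\frac{e^{i\tau|x-y|}}{|x-y|^{d-1}}\exp\Big(-2\operatorname{Re}\gamma\int_{[x,y]}\mu\Big),\qquad\mathcal L_\tau(F,F')=\sum_{n\ge1}\big\langle\mu F,(\mathcal K_\tau\mu)^nF'\big\rangle.$$
The series converges by (3.8). Its $n$th term describes paths with $n+1$ scattering events. When taking moments, we set $A=0$ outside $\Omega_K$.

**Theorem 4.1.** *Let $|p_1|=|p_2|=k$ and $|p_3|=|p_4|=k'$ lie in $[K/2,4K]$. Write $A_{jl}=A(p_j,p_l)$ and $U_j=U_{p_j}$. Uniformly in the momenta, and up to errors $O(K^{-c})$,*
$$\mathbb EA_{12}=0\qquad\text{if }|p_1+p_2|\ge K^{1-c},\tag{4.1}$$
$$\operatorname{Cov}(A_{12},A_{34})=\int\mu U_1U_2U_3U_4,\tag{4.2}$$
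$$\operatorname{Cov}(A_{12},\overline{A_{34}})=\int\mu U_1U_2\overline{U_3U_4}+\mathcal L_{k-k'}(U_1\overline{U_3},U_2\overline{U_4})+\mathcal L_{k-k'}(U_1\overline{U_4},U_2\overline{U_3}).\tag{4.3}$$
*Every joint moment of centered amplitudes and their conjugates is given by Wick's formula, up to $O(K^{-c})$.*

*Proof.* By Theorem 3.10 we may replace $A$ by $A_\epsilon$, with the cutoff convention of Section 2.2. The last assertion is then Lemma 3.5(ii).

The kernel $\mathcal K$ of Lemma 3.6 has phase $e^{i\tau|x-z|}$. Here $\tau=k-k'$ in the conjugated case and $\tau=k+k'$ otherwise. Let $F$ be $e^{iP\cdot x}$ times a function bounded in $C^1$. One radial integration by parts gives, uniformly in $P$,
$$\|\mathcal K\mu F\|_\infty\lesssim\int_{\mathbb S^{d-1}}\frac{d\omega}{1+|\tau+P\cdot\omega|}\lesssim(1+|\tau|)^{-1/3}.\tag{4.4}$$
The last step is clear if $|P|\le|\tau|/2$. Otherwise, the set where $|\tau+P\cdot\omega|\le|\tau|^{1/3}$ has measure $O(|\tau|^{-1/3})$.

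Write $u_j=u_{p_j}$. Lemma 3.6 and (4.4) give, up to $O(K^{-c})$ in $L^1$,
$$\mathbb E[u_ju_l^\rho]=U_jU_l,\qquad\mathbb E\big[u_j\overline{u_l^\rho}\big]=(I-\rho\mathcal K_{|p_j|-|p_l|}\mu)^{-1}(U_j\overline{U_l}).\tag{4.5}$$
All these functions are $\prec1$ in $L^\infty$, so the approximations may be multiplied.

By (2.3), $DA_{12}=au_1u_2$. Hence (2.4) gives
$$\operatorname{Cov}(A_{12},\overline{A_{34}})=\int_0^1\!\!\int\mu\,\mathbb E\big[u_1u_2\overline{u_3^\rho u_4^\rho}\big]dx\,d\rho.$$
For jointly Gaussian variables with means $m_j$ and uncentered second moments $M_{jl}$, the fourth moment is
$$M_{12}M_{34}+M_{13}M_{24}+M_{14}M_{23}-2m_1m_2m_3m_4.$$
By Lemma 3.5(ii), this formula applies to our integrand up to $O(K^{-c})$. Insert Lemma 3.3 and (4.5). By the symmetry of $\mathcal K_\tau$ and the identity $\int_0^1(n+1)\rho^nd\rho=1$,
$$\int_0^1\big\langle\mu(I-\rho\mathcal K_\tau\mu)^{-1}F,(I-\rho\mathcal K_\tau\mu)^{-1}F'\big\rangle\,d\rho=\int\mu FF'+\mathcal L_\tau(F,F').$$
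This proves (4.3). The same calculation without conjugates proves (4.2).

For the mean, observe that translating $V_\epsilon$ by $h$ multiplies $A_{12}$ by $e^{i(p_1+p_2)\cdot h}$. Differentiating at $h=0$ gives
$$i(p_1+p_2)A_{12}=\langle V_\epsilon,\nabla(u_1u_2)\rangle.$$
By (3.1) and the symmetry of $R$,
$$D_z\nabla(u_1u_2)(x)\big|_{x=z}=-a(z)\nabla_z\big[R(z,z)u_1(z)u_2(z)\big].$$
Gaussian integration by parts therefore yields
$$i(p_1+p_2)\mathbb EA_{12}=\mathbb E\int\nabla\mu\,(\nu+S-c_{2,\epsilon}\mu)\,u_1u_2 .$$
The last two terms are $\prec1$ by Lemma 3.3. By (4.5) and integration by parts, the first is $O(K^{1-c}+K|p_1+p_2|^{-1})$. After decreasing $c$, this proves (4.1). ∎

Define
$$E_\theta(x)=\exp\Big(-2\operatorname{Re}\gamma\int_0^\infty\mu(x-s\theta)\,ds\Big),\qquad X_\theta\mu(x)=\int_{\mathbb R}\mu(x+s\theta)\,ds.$$

**Remark 4.2 (coherent backscattering).** Let $\theta,\theta'$ be unit vectors with $k(\theta'-\theta)\to h$. Theorem 4.1 gives
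$$\mathbb E|A(k\theta,k\theta')|^2\longrightarrow\int\mu E_\theta^2+\mathcal L_0(E_\theta,E_\theta)+\mathcal L_0(e^{-ih\cdot x}E_\theta,e^{ih\cdot x}E_\theta).$$
The last term equals the second at $h=0$ and vanishes as $|h|\to\infty$. At the critical order, the multiply scattered intensity is thus exactly doubled in the backward direction, and the peak has angular width of order $1/k$.

### 4.2. Frequency averages

**Theorem 4.3.** *For every $\theta\in\mathbb S^{d-1}$ and $h\in\mathbb R^d$, almost surely,*
$$\lim_{K\to\infty}\frac1K\int_K^{2K}A(k\theta+h)\overline{A(k\theta)}\,dk=\int e^{2ih\cdot x}\mu E_\theta^2\,dx+2\mathcal L_{h\cdot\theta}(e^{ih\cdot x}E_\theta,e^{ih\cdot x}E_\theta),\tag{4.6}$$
$$\lim_{K\to\infty}\frac1K\int_K^{2K}A(k\theta+h)A(-k\theta)\,dk=\int e^{2ih\cdot x}\mu(x)e^{-2\gamma X_\theta\mu(x)}\,dx.\tag{4.7}$$

*Proof.* Let $Y_k$ be either integrand. On $B$ we have $U_{k\theta+h}=e^{ih\cdot x}U_{k\theta}+O(1/k)$. Also $|k\theta+h|-k=h\cdot\theta+O(1/k)$. By Theorem 4.1, $\mathbb EY_k$ equals the stated limit up to $O(K^{-c})$, and $\mathbb E|Y_k|^2\lesssim1$.

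By Wick's formula and (4.1), $\operatorname{Cov}(Y_k,\overline{Y_{k'}})$ is a sum of products of two covariances, up to $O(K^{-c})$. Each of these links a momentum $\pm k\theta+O(1)$ to a momentum $\pm k'\theta+O(1)$. Integration by parts bounds the single integrals in (4.2) and (4.3), and (4.4) bounds the terms $\mathcal L$. Hence
$$|\operatorname{Cov}(Y_k,\overline{Y_{k'}})|\lesssim(1+|k-k'|)^{-1/3}+K^{-c}.$$

The mean square error of the average is therefore $O(K^{-c})$. This is summable along $K_n=n^{2/c}$, as is the probability that $\Omega_{K_n}$ fails. So the averages converge almost surely along $K_n$.

The integrals of $|Y_k|/K_n$ over $[K_n,K_{n+1}]$ and $[2K_n,2K_{n+1}]$ have second moments $O(n^{-2})$. They tend to zero almost surely, which gives convergence along all $K$. ∎

For $\alpha>(d+1)/4$, both limits equal $\int e^{2ih\cdot x}\mu\,dx$. To describe (4.6) in general, define for $n\ge0$
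$$\Pi_n=E_\theta(x_0)E_\theta(x_n)\prod_{j=0}^n\mu(x_j)\prod_{j=1}^n\mathcal K_0(x_{j-1},x_j),\qquad y_n=x_0+x_n+\theta\sum_{j=1}^n|x_j-x_{j-1}|.$$
Let $\pi_n$ be the image of $\Pi_n\,dx_0\cdots dx_n$ under $y_n$. The right side of (4.6) is then $\int e^{ih\cdot y}d\pi_\mu(y)$, where
$$\pi_\mu=\pi_0+2\sum_{n\ge1}\pi_n$$
is a finite positive measure.

At the critical order, if $\mu\ne0$, then $\theta\cdot y$ is unbounded on the support of $\pi_\mu$. As a function of $\tau$, the limit (4.6) with $h=\tau\theta$ is therefore not a multiple of $\int e^{2i\tau\theta\cdot x}\mu\,dx$. Thus the linear formula of [6] fails.

### 4.3. Uniqueness

We can now state the main result on the inverse problem.

**Theorem 4.4.** *Let Assumption 2.1 hold.*

*(i) Let $\theta\in\mathbb S^{d-1}$, and let $\Gamma$ be any open cone containing $\theta$. With probability one, the values $A(p)$ of a single realization for large $p\in\Gamma$ determine $\mu$. Moreover, if two strengths are supported in $B$ and bounded by $L$, then*
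$$\|\mu_1-\mu_2\|_{L^1}\le C(B,L)\,\|\pi_{\mu_1}-\pi_{\mu_2}\|_{\rm TV}.\tag{4.8}$$

*(ii) Let $\mathcal R(\theta,h)$ denote the limit in (4.7), and set*
$$F_\theta(x)=\pi^{-d}\int e^{-2ih\cdot x}\mathcal R(\theta,h)\,dh.$$
*Fix a direction $\theta_0$. If $F_{\theta_0}\equiv0$, then $\mu=0$. Otherwise choose $y$ with $F_{\theta_0}(y)\ne0$. Put $\varphi(y)=1$, and for $x\ne y$ put $\varphi(x)=F_\theta(x)/F_\theta(y)$ with $\theta=(x-y)/|x-y|$. Then*
$$\mu(x)=\varphi(x)\sup_{z:\,\varphi(z)>0}\frac{|F_{\theta_0}(z)|}{\varphi(z)}.\tag{4.9}$$

*Proof.* The right sides of (4.6) and (4.7) are continuous in $(\theta,h)$. Applying Theorem 4.3 on countable dense sets, we see that one realization determines them almost surely. For fixed $h$, the momentum $k\theta+h$ lies in $\Gamma$ when $k$ is large. The data in (i) therefore determine $\pi_\mu$, and it suffices to prove (4.8).

Put $f=\mu_1-\mu_2$. For $s\ge1$, define
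$$\|f\|_{[s]}=\int e^{-2s\theta\cdot x}|f|\,dx,\qquad D_n=\int e^{-s\theta\cdot y_n}\big|\Pi_n[\mu_1]-\Pi_n[\mu_2]\big|\,dx_0\cdots dx_n.$$
The map $y_0=2x_0$ is injective, and $\theta\cdot y_n$ is bounded below uniformly in $n$. Hence
$$D_0\le C_s\|\pi_{\mu_1}-\pi_{\mu_2}\|_{\rm TV}+2\sum_{n\ge1}D_n.\tag{4.10}$$
The two functions $E_\theta$ differ by at most a constant times $f^\sharp(x)=\int_0^\infty|f(x-r\theta)|\,dr$, and $\|f^\sharp\|_{[s]}=\|f\|_{[s]}/(2s)$. Since $E_\theta$ has a positive lower bound, $D_0\gtrsim\|f\|_{[s]}$ for large $s$.

For $n\ge1$, change the $2n+3$ factors of $\Pi_n$ one at a time. Each resulting term contains $|f(z)|$ or $f^\sharp(z)$ at a vertex $z$ of the path, or an integral of $|f(z)|$ along one edge. Cut the path at $z$ and orient all its steps $v$ away from $z$. Then
$$\theta\cdot y_n=2\theta\cdot z+\sum_v(|v|+\theta\cdot v).$$

Let $r_0=\operatorname{diam}B$. Each uncut edge contributes at most a constant times
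$$\int_{|v|<r_0}|v|^{1-d}e^{-s(|v|+\theta\cdot v)}dv.$$
On a cut edge, write the endpoints as $x=z-r\omega$ and $x'=z+r'\omega$. Then $|x-x'|^{1-d}dx\,dx'\,dl(z)=dz\,d\omega\,dr\,dr'$. So this edge contributes at most a constant times
$$\int_{\mathbb S^{d-1}}\int_0^{r_0}\!\!\int_0^{r_0}e^{-sr(1-\theta\cdot\omega)-sr'(1+\theta\cdot\omega)}\,dr\,dr'\,d\omega.$$

Both integrals tend to zero as $s\to\infty$, by dominated convergence. Thus $D_n\le(2n+3)\delta(s)^n\|f\|_{[s]}$, where $\delta(s)\to0$ depends only on $B$ and $L$. For large $s$, the sum in (4.10) can be absorbed into the left side. This proves (4.8).

For (ii), formula (4.7) gives $F_\theta=\mu e^{-2\gamma X_\theta\mu}$. The exponential never vanishes and is constant along lines of direction $\theta$. Hence $\varphi=\mu/\mu(y)$, and
$$|F_{\theta_0}(z)|/\varphi(z)=\mu(y)e^{-2\operatorname{Re}\gamma\,X_{\theta_0}\mu(z)}\le\mu(y).$$
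Let $z\in\{\mu>0\}$ approach a supporting hyperplane of $\operatorname{supp}\mu$ that is parallel to $\theta_0$. Then $X_{\theta_0}\mu(z)\to0$. The supremum in (4.9) therefore equals $\mu(y)$. ∎

## 5. Conclusion

One realization of a white noise potential determines its strength from backscattering, even when scattering of every order contributes to the data. The covariance of the amplitude counts each multiple scattering path twice, and it determines the strength from an arbitrarily narrow aperture. The unconjugated correlation of opposite directions retains only attenuated single scattering, and it gives a closed formula.

We have treated only white noise. It remains to extend the results to covariance symbols $\mu(x)|\zeta|^{-m}$, for which scaling suggests the critical order $m=d+1-4\alpha$ when $\alpha>1/2$. The range $\alpha<(d+1)/4$, where the mean free path tends to zero with the wavelength, is also not covered.

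## Appendix A. The Green's function

Let $\Phi$ be the outgoing Green's function of $-\Delta-k^2$, and put $\varkappa=k^{2-2\alpha}/\alpha$. The Fourier transform of $G^k$ is $(|\zeta|^{2\alpha}-k^{2\alpha}-i0)^{-1}$. For $\alpha<1$, Cauchy's formula gives the familiar splitting
$$\frac1{z^\alpha-1}=\frac1{\alpha(z-1)}+\frac{\sin\pi\alpha}\pi\int_0^\infty\frac{s^\alpha}{|s^\alpha e^{i\pi\alpha}-1|^2}\frac{ds}{z+s}.$$
Hence
$$G^k(x)=\varkappa\Phi(x)+k^{d-2\alpha}Y_1(kx),\tag{A.1}$$
where $Y_1=0$ if $\alpha=1$.

If $\alpha<1$, then $d=2$. In this case $Y_1$ is a superposition of the Bessel kernels $K_0(\sqrt s|x|)$, with a density bounded by $C\min(s^\alpha,s^{-\alpha})$. Therefore $Y_1\in L^1\cap L^2$ and $|\nabla^jY_1|\lesssim|x|^{-1/2-j}(1+|x|)^{-1}$. Standard bounds for $\Phi$ now give the constant $C_k$ in (1.2) and the estimate $|\nabla^jG^k|\lesssim|x|^{-\beta}(k+|x|^{-1})^j$.

The Fourier transform of $G^k-g$ is a symbol of order $-2\alpha\le\beta-d$ supported in $|\zeta|\ge1/\epsilon$. A dyadic decomposition gives the second bound in (2.2). The first bound follows from it for $|x|\ge\epsilon$. For $|x|\le\epsilon$, put the derivatives on the kernel of $J_\epsilon^2$.

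At the critical order, scaling gives $\nu=k^\beta\nu_1+O(1+k^{2\alpha}\epsilon)$, where
$$\nu_1=\int\Big(\frac1{|\zeta|^{2\alpha}-1-i0}-\frac1{|\zeta|^{2\alpha}}\Big)\frac{d\zeta}{(2\pi)^d}=\begin{cases}\frac i{4\pi},&d=3,\\ \frac13\big(i-\frac1{\sqrt3}\big),&d=2.\end{cases}$$
Above the critical order, $|\nu|\lesssim k^{d-2\alpha}\log(2k)\lesssim k^{\beta-c}$. This completes the proof of (2.2).

From now on we work in the setting of Section 3.1. The preceding formulas give
$$\gamma_k:=-\frac{i\varkappa\nu}{2k}=\gamma+O(K^{-c}).$$
By (A.1) and (2.2), the kernel $Y=g-\varkappa\Phi$ satisfies
$$\|Y\|_{L^1(\mathbb R^d)}\lesssim k^{-\beta-1},\qquad\|Y\|_{L^2(\mathbb R^d)}\lesssim k^{-\beta}.\tag{A.2}$$
We also use the Agmon–Hörmander estimate [1]: for concentric balls of radii $r_1,r_2\ge1/k$,
$$\|1_{B_{r_1}}\Phi1_{B_{r_2}}\|_{L^2\to L^2}\lesssim k^{-1}(r_1r_2)^{1/2}.\tag{A.3}$$
Since $\varkappa\lesssim k^{1-\beta}$, these bounds imply $\|g\|\lesssim k^{-\beta}$.

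*Proof of Lemma 3.1.* The operator $aga$ has nonnegative imaginary part. At the critical order this gives
$$\|(I-\nu aga)^{-1}\|\le|\nu|/\operatorname{Im}\nu\lesssim1.$$
Above the critical order, $\|\nu aga\|\to0$. In both cases
$$(I-\nu g\mu)^{-1}=I+\nu ga(I-\nu aga)^{-1}a$$
is uniformly bounded on $L^2(B)$. Hence $\|R\|\lesssim K^{-\beta}$.

For a point source, let $u^0=\varkappa\Phi(\cdot-y)$ and $\phi=r=|\cdot-y|$. For a plane wave, let $u^0=e^{ip\cdot x}$, $\phi=\hat p\cdot x$ and $r\equiv1$. Let $\psi$ be the attenuation factor in $U_i$, with $\gamma$ replaced by $\gamma_k$, and put $W=u^0\psi$. Then $\|W-U_i\|_2\lesssim K^{-c}$. On bounded sets,
$$\nabla\phi\cdot\nabla\psi=-\gamma_k\mu\psi,\qquad|\nabla^j(\psi-1)|\lesssim r^{1-j}\quad(j\le2),\qquad|\nabla u^0-iku^0\nabla\phi|\lesssim r^{-\beta-1}.$$

Take $\tilde\chi\in C_0^\infty$ equal to $1$ on $10B$. A direct calculation gives
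$$(-\Delta-k^2)\big[\tilde\chi(W-u^0)\big]=\varkappa\nu\mu W+\mathcal E-2ik(\nabla\phi\cdot\nabla\tilde\chi)(W-u^0),$$
where $\mathcal E$ has compact support and $|\mathcal E|\lesssim r^{-\beta-1}$. Apply $\Phi$ to this identity.

At a point $z$ in the support of the last term, we have $z\notin10B$, and the ray from $z$ in the direction $-\nabla\phi(z)$ meets $B$. Thus $|\nabla_z(|x-z|+\phi(z))|\ge1$ for $x\in B$. By nonstationary phase, this term contributes $O(k^{-n})$ on $B$ for every $n$.

For the term $\mathcal E$, direct integration gives $|\Phi\mathcal E|\lesssim\log(2+1/r)$. We also have $\|\Phi\mathcal E\|_2\lesssim k^{-1}\log k$. For a plane wave this follows at once from (A.3). For a point source, (A.3) gives $O(k^{-1})$ on each dyadic shell around $y$ of radius at least $1/k$. The remaining piece of $\mathcal E$ has $L^1$ norm $O(k^{-\beta})$, while $\Phi$ has local $L^2$ norm $O(k^{\beta-1})$.

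Set $v=(u_i-f_i)-(W-u^0)$. Up to a negligible term,
$$(I-\nu g\mu)v=\nu g\mu(f_i-u^0)+\nu Y(\mu W)-\Phi\mathcal E\quad\text{on }B.$$
Here $f_i-u^0$ is either $0$ or $Y(\cdot-y)$. By (A.2), the first two terms on the right are $O(k^{-1})$ in $L^2$ and $O(1)$ in $L^\infty$. Hence $\|v\|_2\lesssim k^{-1}\log k$, which proves the $L^2$ assertion.

Returning to the equation, we find $|v|\lesssim k^\beta\|v\|_2+\log(2+1/r)$. Since $|W-u^0|\lesssim1$, this gives
$$|u_i-f_i|\lesssim\log k+\log(2+1/r).$$
When $r$ is smaller than a sufficiently high power of $1/K$, the $C^1$ bound of Lemma 2.2 allows us to replace the last term by $O(\log K)$. ∎
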